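# Entangled T(1) theorems without completeness, and twisted paraproducts in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Stipčić's dyadic T(1) theorem to hypergraphs with incomplete components and enlarge its range of exponents. We find the exact range for all bipartite graphs and, in every dimension, for the hypergraph of the twisted paraproduct. It follows that the continuous twisted paraproduct is bounded in every dimension, throughout the open Banach range.

## 1. Introduction

### Setting

Let $r\ge2$ and let $H=(V,E)$ be an $r$-partite $r$-uniform hypergraph with classes $V_1,\dots,V_r$. We assume that $|V_i|\ge2$ and that no vertex is isolated. Write $c(v)=i$ for $v\in V_i$. Let $\Delta\subset\mathbb R^V$ be the diagonal on which $x_v=x_w$ whenever $c(v)=c(w)$.

A *perfect kernel* is a bounded, compactly supported function $K$ on $\mathbb R^V$ that is constant on dyadic cubes missing $\Delta$ and satisfies $|K(x)|\lesssim\operatorname{dist}(x,\Delta)^{r-|V|}$. For bounded, compactly supported $F_e$ on $\mathbb R^r$, put
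$$\Lambda(F)=\int K(x)\prod_{e\in E}F_e(x_e)\,dx,\qquad T_e1(x_e)=\int K(x)\,dx_{V\setminus e}.$$
The testing conditions are
$$|\Lambda(1_Q,\dots,1_Q)|\lesssim|Q|\ \text{ for dyadic cubes }Q,\qquad \|T_e1\|_{\mathrm{BMO}}\lesssim1\ \text{ for }e\in E,\tag{T}$$
with dyadic BMO. A *Hölder tuple* is a tuple $p\in[1,\infty]^E$ with $\sum_e1/p_e=1$. We seek the bound
$$|\Lambda(F)|\lesssim\prod_e\|F_e\|_{p_e}.\tag{B}$$
Constants never depend on $\|K\|_\infty$ or on the support of $K$.

The *star* has classes $V_i=\{v_i,v_i'\}$ and $r+1$ edges: $e_0=\{v_1,\dots,v_r\}$, and the edges $e_i$ obtained from $e_0$ by replacing $v_i$ with $v_i'$. Its translation-invariant continuous counterpart is the *twisted paraproduct*
$$T_m(F_1,\dots,F_r)(x)=\int_{\mathbb R^r}m(\xi)\prod_{j=1}^r\widehat{F_j}^{\,j}(x_1,\dots,\xi_j,\dots,x_r)\,e^{2\pi ix\cdot\xi}\,d\xi,$$
where the Fourier transform of $F_j$ is taken in the $j$-th variable only.

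### Previous results

- Stipčić [St] proved that (T) and (B) are equivalent when all components of $H$ are complete and $p_e>d_e$. Here $d_e$ is the product of the $r-1$ largest class sizes of the component containing $e$. He also proved sparse and weighted bounds.
- Kovač and Thiele [KT] treated all graphs ($r=2$), with thresholds that grow with the components. They note that the true range is unknown even for the star.
- For continuous forms on the cube $K_{2,\dots,2}$, Durcik, Slavíková and Thiele [DST] obtained the range $p_e>2^{r-1}$.
- For $r=2$, $T_m$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ when $p<2$, by Kovač [K2] and Bernicot [Be]. Lin and Slavíková [LS] record the case $p\ge2$ as open.
- For $r=3$, bounds for $T_m$ are due to Durcik and Roos [DR]. Durcik, Fraccaroli and Roos [DFR] treat anisotropic symbols for $1<p_j<4$ and $1<p<4/3$. They record that no bounds are known for $r\ge4$. The dyadic problem for $r\ge4$ is singled out as open in [St].

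### New results

Call $H$ *conformal* if every set of pairwise adjacent vertices lies in an edge. Bipartite graphs, stars, and hypergraphs with complete components are conformal. Let
$$\mathcal F=\Big\{\theta\in[0,1]^E:\ \sum_{e\ni v}\theta_e\le1\text{ for all }v\in V\Big\}.$$
Define a convex set $\mathcal P$ as follows.

- If $r=2$ or $H$ is a star, then $\mathcal P=\mathcal F$.
- Otherwise, if all components are complete, $\mathcal P$ is the convex hull of $2^{1-r}\mathcal F$ and the point $(1/d_e)_e$.
- In the remaining cases, $\mathcal P=2^{1-r}\mathcal F$.

A tuple $q$ is *admissible* if there is $\theta\in\mathcal P$ with $1/q_e<\theta_e$ for all $e$. We write $\langle\cdot\rangle_Q$ for the average over $Q$.

**Theorem 1.** Let $H$ be conformal and let $K$ be a perfect kernel.

(a) Suppose that (T) holds and that $q$ is admissible with finite entries. Then for each $F$ there is a $\frac12$-sparse family $\mathcal S$ of dyadic cubes such that
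$$|\Lambda(F)|\lesssim\sum_{Q\in\mathcal S}|Q|\prod_e\langle|F_e|^{q_e}\rangle_Q^{1/q_e}.$$

(b) For every admissible Hölder tuple, (T) and (B) are equivalent.

(c) If a Hölder tuple has $\sum_{e\ni v}1/p_e=1$ for some $v$, then (T) does not imply (B).

Thus **for every bipartite graph and every star, (T) implies (B) exactly when $\sum_{e\ni v}1/p_e<1$ for all $v$.** This includes all Hölder tuples with $1<p_e<\infty$.

For any conformal hypergraph, it suffices that these sums be less than $2^{1-r}$. The range in (b) always contains Stipčić's range. It is strictly larger for every complete hypergraph other than the cubes with $r\ge3$. For example, if all classes have size $n>2^{r-1}$, an individual exponent can approach $2^{r-1}$ instead of $n^{r-1}$.

**Theorem 2.** Let $r\ge2$, let $\alpha_1,\dots,\alpha_r$ be positive integers, and suppose that
$$|\partial^\gamma m(\xi)|\lesssim_\gamma\Big(\sum_j|\xi_j|^{1/\alpha_j}\Big)^{-\alpha\cdot\gamma}$$
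for all $\xi\ne0$ and all multi-indices $\gamma$. If $1<p_j<\infty$ and $1/p=\sum_j1/p_j\le1$, then for Schwartz functions
$$\|T_m(F_1,\dots,F_r)\|_p\lesssim\prod_j\|F_j\|_{p_j}.$$

For $r\ge3$ we do not determine the exact range except for stars. We do not enlarge it for the cube, and some incomplete hypergraphs have no admissible Hölder tuple.

### Tools and credit

The Haar decomposition and the method of telescoping and Cauchy–Schwarz come from [K1, K2, KT, St]. The sparse framework follows [CDO, St]. Our matrix energies are close in spirit to recent work on the triangular Hilbert transform [OA], although we use no result from it. Section 6 adapts the Dambis–Dubins–Schwarz time change, Kolmogorov's chaining, and the sewing argument of Young, Lyons and Gubinelli [Ly, Gu].

We use the standard martingale inequalities [Ga] and Finner's inequality [Fi]. The latter says that on a product probability space
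$$\int\prod_a g_a^{\theta_a}\le\prod_a\Big(\int g_a\Big)^{\theta_a}\qquad(g_a\ge0,\ \theta_a\ge0),$$
provided every variable has *load* at most $1$. The load of a variable is the sum of $\theta_a$ over the functions $g_a$ that involve it.

## 2. Reduction to trees

We may assume that all functions are real.

### Haar expansion

Let $h_I$ equal $1$ on the left half of $I$ and $-1$ on the right half. For a dyadic cube $Q=\prod_iI_i$ and $\emptyset\ne S\subset V$, put
$$\widehat Q=\prod_vI_{c(v)},\qquad h_Q^S=1_{\widehat Q}\prod_{v\in S}h_{I_{c(v)}}(x_v),$$
$$\lambda_Q^S=\frac1{|Q|}\int Kh_Q^S,\qquad [F]_Q^S=\frac1{|\widehat Q|}\int h_Q^S\prod_eF_e.$$
The off-diagonal Haar coefficients of $K$ vanish, so
$$\Lambda(F)=\sum_Q\sum_{S\neq\emptyset}|Q|\lambda_Q^S[F]_Q^S.\tag{1}$$

Suppose that $F_e=b$ has mean zero and is supported in $Q$, and that all other functions equal $1_Q$. The set $\{x_e\in Q\}\setminus\widehat Q$ is a union of off-diagonal dyadic cubes with the side length of $Q$. Hence
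$$\Lambda(F)=\int b\,T_e1.\tag{2}$$
Testing (2) on bounded $b$ and applying the John–Nirenberg inequality shows that (B) implies the BMO condition. The first condition in (T) is immediate from (B).

Assume (T) from now on. Then
$$|\lambda_Q^S|\lesssim1,\qquad\text{and}\qquad\sum_{Q\subset Q'}|Q||\lambda_Q^S|^2\lesssim|Q'|\ \text{ if $S$ lies in an edge}.\tag{3}$$
For the first bound, use (T) on the diagonal children of $\widehat Q$. On each other child, use constancy and the size bound at its centre. For the second, (2) identifies $\lambda_Q^S$ with a Haar coefficient of $T_e1$.

### Martingale notation

On $Q_0=[0,1)^r$, let $\mathbb E_k^j$ be dyadic averaging in $x_j$ at scale $2^{-k}$. For a dyadic step function $F$ and a fixed direction $j$, put
$$f_{-1}=0,\quad f_k=\mathbb E_k^jF\ (k\ge0),\quad d_k=f_{k+1}-f_k,\quad t_k=\sum_{-1\le l<k}d_l^2,\quad S_jF=t_\infty^{1/2}.$$
For an interval $J\subset[0,\infty)$ define
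$$F^J=\sum_{k\ge-1}\frac{|J\cap[t_k,t_{k+1}]|}{d_k^2}\,d_k,$$
omitting terms with $d_k=0$. For dyadic martingales $d_k^2$ is predictable, so the summands are the martingale differences of $F^J$. The function $F^J$ is additive in $J$, and
$$(S_jF^J)^2\le\big|J\cap[0,(S_jF)^2]\big|.\tag{4}$$

### The tree estimate

A *tree* $\mathcal T$ is a finite family of dyadic cubes with a top $Q_0$ containing them all, such that every dyadic cube between a member and the top is a member. Its *leaves* are the children of members that are not themselves members. They partition $Q_0$. We always rescale so that $Q_0=[0,1)^r$. Let $\Lambda_{\mathcal T}$ be the part of (1) with $Q\in\mathcal T$.

Put $F_e^\sharp=|F_e|$, with one exception: if $H$ is a star and $r\ge3$, put $F_{e_j}^\sharp=S_jF_{e_j}$ for $j\ge1$.

**Proposition 3.** Let $\theta\in\mathcal P$ and $0<\varepsilon<1$. Suppose that the $F_e$ and $1_{\Omega_e}$ are dyadic step functions with $F_e^\sharp\le1_{\Omega_e}$. Suppose also that $\langle1_{\Omega_e}\rangle_Q\le\delta_e$ for all $Q\in\mathcal T$, where $0<\delta_e\le1$. Then
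$$|\Lambda_{\mathcal T}(F)|\lesssim_{\theta,\varepsilon}\prod_e\delta_e^{(1-\varepsilon)\theta_e}.$$

The set of $\theta$ for which this conclusion holds is convex.

*Proof of Theorem 1(a) and (b), given Proposition 3.* It suffices to bound uniformly the truncations of (1) to finitely many scales. Only finitely many cubes then matter, so by approximation we may take the $F_e$ to be dyadic step functions.

Start from each cube $Q_0$ of the largest scale. Stop at the maximal cubes $Q$ on which, for some $e$,
$$\langle(F_e^\sharp)^{q_e}\rangle_Q>2|E|\,\langle(F_e^\sharp)^{q_e}\rangle_{Q_0}.$$
These cover at most half of $Q_0$, and the cubes not contained in them form a tree $\mathcal T$. Restart at each stopping cube, recomputing $F_e^\sharp$ relative to the new top. The tops form a sparse family.

On one tree, normalize $\|F_e^\sharp\|_{L^{q_e}(Q_0)}=1$. Write $F_e=\sum_{l\ge0}2^lF_{e,l}$ with
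$$F_{e,0}^\sharp\le1,\qquad F_{e,l}^\sharp\le1_{\{F_e^\sharp>2^{l-1}\}}\quad(l\ge1).$$
When $F_e^\sharp=|F_e|$, use level sets. Otherwise use (4) with the intervals $[0,1]$ and $[4^{l-1},4^l]$.

Proposition 3 applies to the pieces with $\delta_{e,l}\lesssim2^{-lq_e}$. Choose $\varepsilon$ so that $(1-\varepsilon)\theta_eq_e>1$ for all $e$. Summing the geometric series gives
$$|\Lambda_{\mathcal T}(F)|\lesssim\prod_e\|F_e^\sharp\|_{L^{q_e}(Q_0)}\lesssim\prod_e\|F_e\|_{L^{q_e}(Q_0)}.$$
This proves (a).

For (b), choose an admissible $q$ with $q_e<p_e$. The sparse sum is at most $2\int\prod_e(\mathcal M|F_e|^{q_e})^{1/q_e}$, where $\mathcal M$ is the dyadic maximal operator. Hölder's inequality gives (B). ∎

*Proof of Theorem 1(c).* Say $v\in V_1$, and choose $v'\in V_1\setminus\{v\}$. For signs $\epsilon_k$ let
$$K=\sum_{k=0}^{N-1}\epsilon_k\sum_{Q\subset[0,1)^r,\ \operatorname{side}Q=2^{-k}}\frac{|Q|}{|\widehat Q|}\,h_Q^{\{v,v'\}}.\tag{5}$$
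This kernel is constant on off-diagonal dyadic cubes. Geometric series give the size bound and the first condition in (T), uniformly in $N$. Every edge misses $v$ or $v'$, so $T_e1=0$.

Let $f=2^N1_{[0,2^{-N})}$. On $[0,1)^r$ take $F_e=f(x_1)^{1/p_e}$ for $e\ni v$. Put a function $g(x_1)$ with $|g|\le1$ on one edge through $v'$, and $1$ on the remaining edges. Then $\prod_e\|F_e\|_{p_e}\le1$ and
$$\Lambda(F)=\int g\sum_{k<N}\epsilon_k2^kh_{[0,2^{-k})}.$$
For $\epsilon_k=(-1)^k$, the sum has modulus at least $2^j$ on $[2^{-j-1},2^{-j})$ for each $j<N$. A suitable $g$ therefore gives $\Lambda(F)\ge N/2$. ∎

## 3. Vertex square functions

Let $M\ge3$ and $\theta\in\mathcal F$. Suppose that $\rho_e$ and $F_e$ are dyadic step functions with
$$1\le\rho_e\le M,\qquad\langle\rho_e\rangle_Q\le2\ \ (Q\in\mathcal T),\qquad|F_e|\le\rho_e^{\theta_e}.$$
For $Q=\prod_iI_i$, integrate each $x_v$ against normalized Lebesgue measure $\mu_{c(v)}$ on $I_{c(v)}$. Define
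$$\Sigma_v(Q)=\int\frac{\big(\int h_{I_{c(v)}}(x_v)\prod_{e\ni v}F_e\,d\mu_{c(v)}(x_v)\big)^2}{\int\prod_{e\ni v}\rho_e^{\theta_e}\,d\mu_{c(v)}(x_v)}\ \prod_{e\not\ni v}\rho_e^{\theta_e}\,d\mu(x_{V\setminus\{v\}}).$$

**Proposition 4.** Suppose either that $\theta\in2^{1-r}\mathcal F$, or that $r=2$ and $\theta$ is the indicator of a matching. Then for all $v$ and $\varepsilon>0$,
$$\sum_{Q\in\mathcal T}|Q|\,\Sigma_v(Q)\lesssim_\varepsilon M^\varepsilon.$$

*This implies Proposition 3, except for stars with $r\ge3$.* If $S$ lies in no edge, conformality gives nonadjacent $v,w\in S$. Integrating first in $x_v$ and $x_w$ and using Cauchy–Schwarz gives
$$|[F]_Q^S|\le\Sigma_v(Q)^{1/2}\Sigma_w(Q)^{1/2}.$$
For any $S$ and $v\in S$, Cauchy–Schwarz and Finner's inequality give $|[F]_Q^S|^2\lesssim\Sigma_v(Q)$. With (3), these bounds yield $|\Lambda_{\mathcal T}(F)|\lesssim_\varepsilon M^\varepsilon$.

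Apply this to the functions $\delta_e^{-\theta_e}F_e$, taking $\rho_e=1+1_{\Omega_e}/\delta_e$ if $\theta_e>0$ and $\rho_e=1$ otherwise. This proves Proposition 3 for the $\theta$ in Proposition 4.

For bipartite graphs, $\mathcal F$ is the convex hull of the indicators of matchings (Birkhoff–König). For complete components, [St, §4] proves under (T) that
$$|\Lambda_{\mathcal T}(F)|\lesssim\prod_e\max_Q\langle|F_e|^{d_e}\rangle_Q^{1/d_e},$$
with $Q$ ranging over $\mathcal T$ and its leaves. This covers the point $(1/d_e)_e$. Convexity gives all of $\mathcal P$. ∎

### A differential form of telescoping

Relabel the classes so that $v\in V_1$. Halve each $Q\in\mathcal T$ successively in the directions $1,\dots,r$. A *step* is a box $R=\prod_jI_j$ arising in this process, together with the direction $i$ in which it is next halved.

To a step attach probability measures depending on $s\in[-1,1]$:
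$$d\mu_i=(1+sh_{I_i})1_{I_i}\frac{dx}{|I_i|},\qquad d\mu_j=1_{I_j}\frac{dx}{|I_j|}\quad(j\ne i).$$
Dots denote derivatives in $s$. In all these states $\int\rho_e\,d\mu\lesssim1$. Put
$$\mathcal G(\phi)=\sum_{\text{steps}}\frac{|R|}2\int_{-1}^1(1-|s|)\,\phi\,ds,$$
and let $\mathcal G_i$ be the part coming from direction $i$.

Let $B$ be a function of $(\mu_1,\dots,\mu_r)$ that is smooth along the steps. Taylor's formula and telescoping give
$$\mathcal G(\ddot B)=\sum_{\text{leaves }Q}|Q|B(Q)-B(Q_0),\qquad\text{so}\qquad|\mathcal G(\ddot B)|\le2\sup|B|.\tag{6}$$
All functions are constant on the cells of one finite grid, so all operators below are finite matrices.

## 4. Proposition 4 for general hypergraphs

Here $\theta\in2^{1-r}\mathcal F$. Constants $C$ in exponents depend only on $H$.

Let $\rho_e^*$ be the maximal function formed from dyadic averages inside $Q_0$ in any subset of the coordinates, with independent side lengths. Then
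$$\|\rho_e^*\|_1\lesssim_\varepsilon\|\rho_e\|_{1/(1-\varepsilon)}\lesssim M^\varepsilon.$$
Split $\mathcal T$ at the maximal cubes where the average of $\sum_e\rho_e^*$ more than doubles, and repeat relative to the new tops. The tops have total measure at most $2$. We may therefore assume that
$$\langle\rho_e^*\rangle_Q\lesssim M^\varepsilon\quad\text{on every leaf }Q.\tag{7}$$

**Doubled forms.** Let $\tau\subset V$ contain at most one vertex from each class. Replace every class that meets $\tau$ by two copies of its vertex in $\tau$.

An edge $e$ *loses* the class $i$ if $\tau$ meets $V_i$ in a vertex outside $e$. After deleting its lost vertices, $e$ has $2^{|e\cap\tau|}$ copies. On each copy put the factor $F_e$ if no class is lost. Otherwise put $g^{\theta_e}$, where the *marginal* $g$ is $\rho_e$ integrated against the $\mu_i$ of the lost classes.

Let $\Phi_\tau$ be the integral of the product of these factors. Let $W$ be the same product with each $F_e$ replaced by $\rho_e^{\theta_e}$. A vertex lies in at most $2^{r-1}$ copies of any edge, so all loads are at most $1$. Hence $|\Phi_\tau|\le\int W\lesssim1$.

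For a vertex $w$, let $a_w$ be the integral in $x_w$ of the product of the factors containing $w$. It is affine along steps in direction $c(w)$.

*Directions that meet $\tau$.* The two vertices of class $i$ give the same function $a$. Thus $\Phi_\tau=\int Oa^2$, where $O$ is the product of the factors that lost class $i$. Put $\zeta=\sum|\dot g/g|$, summed over the marginals in $O$. Then $|\dot O|\le\zeta O$ and $|\ddot O|\le2\zeta^2O$, so
$$\ddot\Phi_\tau\ge\int O\dot a^2-6\int W\zeta^2.\tag{8}$$
Define $\mathcal E(\tau,i)=\mathcal G_i\big(\int O\dot a^2\big)$.

*Other directions.* Now $\Phi_\tau=\int\prod_{w\in V_i}a_w$. Hölder's inequality gives $|a_w|\le N_w$, where $N_w\ge1$ is the product of the factors at $w$ after they lose class $i$. Therefore
$$|\ddot\Phi_\tau|\lesssim\sum_{w\in V_i}\int\dot a_w^2\prod_{w'\in V_i\setminus\{w\}}N_{w'}.$$
The term indexed by $w$ is exactly the integrand defining $\mathcal E(\tau\cup\{w\},i)$. Hence
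$$\mathcal G_i(|\ddot\Phi_\tau|)\lesssim\sum_{w\in V_i}\mathcal E(\tau\cup\{w\},i).\tag{9}$$

**The error in (8).** We claim that $\mathcal G_i\big(\int W\zeta^2\big)\lesssim M^{C\varepsilon}$.

Fix a marginal $g$ in $O$. Choose one variable from each class other than $i$, including all the variables of $g$. By Finner's inequality, the integral of $W$ in the remaining variables is at most a product $\prod_l g_l^{\theta_l}$ of powers of marginals, again with loads at most $1$. Also $g_l(s)\le2g_l(0)$.

For $x\in Q_0$, let $g_l^*(x)$ be the maximum of $g_l(0)$ at $x$ over the steps containing $x$. It is bounded by the corresponding $\rho_e^*$, and on each leaf it depends only on the variables of $g_l$. Put $U=\prod_l(g_l^*)^{\theta_l}$. Finner's inequality on each leaf and (7) give $\|U\|_1\lesssim M^{C\varepsilon}$. Trivially $\|U\|_\infty\le M^C$.

Next,
$$\frac12\int_{-1}^1(1-|s|)(\dot g/g)^2\,ds=\log g(0)-\frac{\log g(1)+\log g(-1)}2.$$
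Let $J(x)$ be the sum of these quantities over the direction-$i$ steps containing $x$. With its free variables fixed, $g$ is a martingale with values in $[1,M]$. The function $J$ is at most the compensator of the supermartingale $\log g$. Garsia's lemma gives $\|J\|_q\le q\log M$.

The contribution of $g$ is therefore at most a constant times
$$\int UJ\le\|U\|_{1/(1-\varepsilon)}\|J\|_{1/\varepsilon}\lesssim M^{C\varepsilon}.$$
This proves the claim.

**Conclusion.** By (6), (8) and (9),
$$\sum_{i\in c(\tau)}\mathcal E(\tau,i)\lesssim M^{C\varepsilon}+\sum_{w:\,c(w)\notin c(\tau)}\mathcal E(\tau\cup\{w\},c(w)).$$
The last sum is empty when $|\tau|=r$. Downward induction gives $\mathcal E(\{v\},1)\lesssim M^{C\varepsilon}$.

For $\tau=\{v\}$, Hölder's inequality and $\rho_e\ge1$ give $\Sigma_v(Q)\le\int O\dot a^2$ at $s=0$ in the first step of $Q$. For $|s|\le1/2$ this integral changes by at most a constant factor. This proves the first case of Proposition 4. ∎

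## 5. Proposition 4 for graphs

Now $r=2$ and $\theta$ is the indicator of a matching. We estimate a perturbation of the square function and then extrapolate back to it.

Write the state as $(\mu,\nu)$ and put $L=\log M$. Steps in direction $1$ are *horizontal*, and those in direction $2$ are *vertical*. On horizontal steps write $\dot\mu=\xi\mu$.

Suppose that $v$ lies in a matching edge $e$. Write $F_e=(F_e+2\rho_e)-2\rho_e$. After replacing $M$ by $3M$, we may assume that $F_e=\rho_0$, where $\rho_e\le\rho_0\le3\rho_e$. If $v$ is unmatched, join it to a new vertex and take $\rho_0=1$.

Let $z=(y_1,\dots,y_J)$ list the other variables of the second class. Let $\rho_j$ be the density on the matching edge at $y_j$, and let $G_j(x,y_j)$ be the function on the edge from $v$ to $y_j$. Missing functions are taken to be $1$. Since $|G_j|\le1$ and $\Sigma_v$ is convex in each $G_j$, we may assume that $G_j=\pm1$. Put
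$$m_j=\int\rho_j\,d\nu,\quad n_j=\int\rho_j\,d\mu,\quad\beta_j=n_j\nu,\quad\gamma=\bigotimes_{j\ge1}\beta_j,\quad\psi_z(x)=\prod_{j\ge1}G_j(x,y_j).$$

We omit the index $0$, and write $\alpha=m\mu$ and $\pi=\rho\,\mu\otimes\nu$. The measures $\alpha,\beta_j,\pi$ are affine along each step, and their masses are comparable to $1$. The operator
$$Pu(y)=\frac1{n(y)}\int\rho(x,y)u(x)\,d\mu(x)$$
is a contraction from $L^2(\alpha)$ to $L^2(\beta)$. Both $P$ and $P^*$ are also contractions in the supremum norm.

Let $\Psi_0=P(\xi\psi_z)\in L^2(\beta\otimes\gamma)$. In the first step of $Q$ we have $\Sigma_v(Q)\approx\|\Psi_0\|^2$ for $|s|\le1/2$. It therefore suffices to prove
$$\Xi:=\mathcal G_1(\|\Psi_0\|^2)^{1/2}\lesssim_\varepsilon M^\varepsilon.\tag{10}$$
Note that $\Xi<\infty$, because the tree is finite.

### Step 1: two preliminary energies

Define
$$\mathsf e^2=\sum_{j\ge0}\Big(\int\frac{\dot m_j^2}{m_j}\,d\mu+\int\frac{\dot n_j^2}{n_j}\,d\nu\Big).$$
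This is the second derivative of $\sum_j(\int m_j\log m_j\,d\mu+\int n_j\log n_j\,d\nu)$. Hence $\mathcal G(\mathsf e^2)\lesssim L$. The total masses of $\alpha$ and $\beta_j$ have derivatives $O(\mathsf e)$.

Put
$$k(x,x')=\int\frac{\rho(x,y)\rho(x',y)}{n(y)}\,d\nu(y)\le M^2,$$
and define $k'(y,y')$ symmetrically. Let $\mathsf c=\|\dot k\|_{L^2(\mu\otimes\mu)}$ on vertical steps and $\mathsf c=\|\dot k'\|_{L^2(\nu\otimes\nu)}$ on horizontal steps.

With $\omega=1/(m(x)m(x'))$, we have $\operatorname{tr}[(P^*P)^2]=\iint k^2\omega\,d\mu\,d\mu$. On vertical steps $k$ is affine and $\omega$ is convex, so
$$(k^2\omega)''\ge\dot k^2\omega-4k^2\dot\omega^2/\omega.$$
The second derivative of the trace is thus at least $M^{-2}\mathsf c^2-CM^4\mathsf e^2$. The same holds on horizontal steps, since the trace also equals $\operatorname{tr}[(PP^*)^2]$. The trace lies in $[0,M^4]$, so (6) gives
$$\mathcal G(\mathsf c^2)\lesssim M^8.\tag{11}$$

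### Step 2: variation of the Gram kernels

Put $\Gamma_j(x,x')=\int G_j(x,y)G_j(x',y)\,d\beta_j(y)$ and $\kappa=M^{-16}$.

**Lemma 5.** There is $\mathsf b\ge0$ with $\mathcal G(\mathsf b^2)\lesssim L^3$ such that, on vertical steps and for each $j\ge1$,
$$\dot\Gamma_j(x,x')=\int\big[G_j(x,y)Z_j(x',y)+Z_j(x,y)G_j(x',y)\big]d\beta_j(y)+Y_j(x,x'),$$
where $\|Z_j\|_{L^2(\alpha\otimes\beta_j)}\le\mathsf b$ and $\|Y_j\|_{L^2(\alpha\otimes\alpha)}\le\kappa^{1/2}\mathsf b$.

*Proof.* It suffices to treat one $j$. Let $A:L^2(\beta_j)\to L^2(\alpha)$ have kernel $G_j$, and let $\Gamma=AA^*$. Then $\operatorname{tr}\Gamma\lesssim1$. Put
$$B_\sigma=\log\det(1+AA^*/\sigma)=\log\det(1+A^*A/\sigma),\qquad0\le B_\sigma\lesssim1/\sigma.$$

On a vertical step, let $\zeta$ be multiplication by $\dot m/m$, and let $D$ be the operator on $L^2(\alpha)$ with kernel $\dot\Gamma_j$. The matrix $\Gamma$ has first derivative $D+\Gamma\zeta$ and second derivative $2D\zeta$. With $U=(\sigma+\Gamma)^{-1}$, this gives
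$$-\ddot B_\sigma=\operatorname{tr}[(UD)^2]+\operatorname{tr}[(U\Gamma\zeta)^2]-2\sigma\operatorname{tr}(UDU\zeta).\tag{12}$$
The middle term is nonnegative.

Use an orthonormal eigenbasis of $\Gamma$, with eigenvalues $s_i$, and define
$$\mathsf b^2=\sum_{i,l}\frac{D_{il}^2}{\kappa+s_i+s_l}.$$
For $\sigma\ge\kappa$,
$$0\le1-\frac{\sigma^2}{(\sigma+s_i)(\sigma+s_l)}\le\min\Big(1,\frac{s_i+s_l}\kappa\Big)\le\Big(\frac{2(s_i+s_l)}{\kappa+s_i+s_l}\Big)^{1/2}.$$
Since $G_j^2=1$, the trace of $D\zeta$ is the product of the derivatives of the masses of $\alpha$ and $\beta_j$. It is therefore $O(\mathsf e^2)$. Also $\sum\zeta_{il}^2(s_i+s_l)=2\operatorname{tr}(\Gamma\zeta^2)\lesssim\mathsf e^2$. Cauchy–Schwarz now gives
$$\sigma^2|\operatorname{tr}(UDU\zeta)|\lesssim\mathsf e^2+\mathsf e\mathsf b.$$

Let $B=\int_\kappa^{C_0}B_\sigma\,d\sigma$, so that $0\le B\lesssim L$. If the constant $C_0$ is large enough, then $\int_\kappa^{C_0}\operatorname{tr}[(UD)^2]\,d\sigma\ge\mathsf b^2/2$. Integrating (12) gives $-\ddot B\ge\mathsf b^2/2-CL(\mathsf e^2+\mathsf e\mathsf b)$, and so
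$$\mathsf b^2\le-4\ddot B+CL^2\mathsf e^2.$$
On horizontal steps, the same argument applied to $A^*A$ defines $\mathsf b$ and proves the same inequality. By (6), $\mathcal G(\mathsf b^2)\lesssim L^3$.

Finally, on vertical steps put $X_{il}=D_{il}/(\kappa+s_i+s_l)$. Then
$$D=A(XA)^*+(XA)A^*+\kappa X.$$
The kernels $Z_j$ of $XA$ and $Y_j$ of $\kappa X$ have the required norms. ∎

### Step 3: the resolvent energy

Fix $0<\tau=t^2\le1/4$. On pairs $\mathbf u=(u(x),w(y))$, consider
$$\mathcal A(\mathbf u,\mathbf u)=\int(u^2+w^2-2tuw)\,d\pi,\qquad\phi_g(\mathbf u)=\int gu\,d\alpha.$$
Both are affine along steps. The form $\mathcal A$ lies between $\frac12$ and $\frac32$ times the squared norm of $L^2(\alpha)\oplus L^2(\beta)$. The solution of $\mathcal A\mathbf u_g=\phi_g$ is
$$u_g=(1-\tau P^*P)^{-1}g,\qquad w_g=tPu_g.$$
We have $\|\mathbf u_g\|\le2\|g\|_{L^2(\alpha)}$, and $|u_g|,|w_g|\le2$ when $|g|\le1$.

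Define
$$R(g,g')=\int(u_g-g)g'\,d\alpha,\qquad\ell_g=\dot\phi_g-\dot{\mathcal A}\mathbf u_g.$$
Differentiating $\phi_{g'}(\mathcal A^{-1}\phi_g)$, with $g$ and $g'$ fixed, gives
$$\dot R(g,g')=\ell_g(\mathbf u_{g'})+\int t(P^*w_g)\,g'\,d\dot\alpha,\qquad\ddot R(g,g)=2\ell_g(\mathcal A^{-1}\ell_g)\ge\|\ell_g\|^2.\tag{13}$$

The Neumann series shows that $R$ is a symmetric nonnegative measure in $(x,x')$, with marginals at most $\alpha$. We also need
$$R\lesssim M^3\,\mu\otimes\mu,\qquad\Big\|\frac{d\dot R}{d(\mu\otimes\mu)}\Big\|_{L^2(\mu\otimes\mu)}\lesssim M^4(\mathsf c+\mathsf e)\ \text{ on vertical steps}.\tag{14}$$
To see this, regard $k$ as an operator on $L^2(\mu)$. Then $P^*P=m^{-1}k$ and $0\le k\le m$. The density of $R$ is the kernel of
$$\tau k+\tau^2kWk,\qquad W=(m-\tau k)^{-1}.$$
Here $\|W\|\le2$ and $\|k\|\le M$. The kernel of $Wk=(1-\tau P^*P)^{-1}m^{-1}k$ is at most $2M^2$, and $k1=m\le M$. This proves the first bound. The second follows from $\dot W=-W(\dot m-\tau\dot k)W$ and $\|\dot m\|_{L^2(\mu)}\le M^{1/2}\mathsf e$.

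We apply (6) to the bounded energy
$$B=\int R(\psi_z,\psi_z)\,d\gamma(z)=\iint\prod_{j\ge1}\Gamma_j\,dR.$$
Put $\ell^2=\int\|\ell_{\psi_z}\|^2\,d\gamma$. By (13),
$$\ddot B\ge\ell^2+2\int\dot R(\psi_z,\psi_z)\,d\dot\gamma+\int R(\psi_z,\psi_z)\,d\ddot\gamma.\tag{15}$$

*Horizontal steps.* Here $\|d\dot\gamma/d\gamma\|_{L^2(\gamma)}\lesssim\mathsf e$, and $\ddot\gamma$ has total variation $O(\mathsf e^2)$. By (13),
$$|\dot R(\psi_z,\psi_z)|\lesssim\|\ell_{\psi_z}\|+\|P(\xi\psi_z)\|_{L^2(\beta)}.$$
The last two terms of (15) are therefore $O\big(\mathsf e(\ell+\|\Psi_0\|+\mathsf e)\big)$.

*Vertical steps.* Now (13) gives $|\dot R(\psi_z,g')|\lesssim(\|\ell_{\psi_z}\|+\mathsf e)\|g'\|_{L^2(\alpha)}$. Put $\psi_z^j=Z_j(\cdot,y_j)\prod_{l\ne j}G_l(\cdot,y_l)$. By Lemma 5,
$$\int\dot R(\psi_z,\psi_z)\,d\dot\gamma=\sum_j\Big(2\int\dot R(\psi_z,\psi_z^j)\,d\gamma+\iint Y_j\prod_{l\ne j}\Gamma_l\,d\dot R\Big).$$
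By (14) and $\mu\le\alpha$, this is $O\big(\mathsf b(\ell+\mathsf e+M^{-4}\mathsf c)\big)$. Lemma 5 also gives
$$|\dot\Gamma_j(x,x')|\lesssim\|Z_j(x,\cdot)\|_{L^2(\beta_j)}+\|Z_j(x',\cdot)\|_{L^2(\beta_j)}+|Y_j(x,x')|.$$
The last term of (15) is $O\big(\sum_j\iint\dot\Gamma_j^2\,dR\big)$. By the bound on the marginals of $R$ and by (14), it is $O(\mathsf b^2)$.

Absorb the terms linear in $\ell$ and sum over all steps. We obtain, uniformly in $\tau$,
$$\mathcal G(\ell^2)\lesssim L^3+L^{1/2}\Xi.\tag{16}$$

### Step 4: extrapolation to $\tau=0$

On horizontal steps put $\Psi(\tau)=P(\xi u_{\psi_z})$, and write $\|\Psi\|_*=\mathcal G_1(\|\Psi\|^2)^{1/2}$. The $L^2(\beta)$ component of $\ell_g$ is $tP(\xi u_g)-w_g\dot n/n$. Hence (16) gives
$$\|\Psi(\tau)\|_*\lesssim\tau^{-1/2}(L^3+L^{1/2}\Xi)^{1/2}.\tag{17}$$

On the other hand, $\Psi(\tau)=\sum_{l\ge0}\tau^l\Psi_l$, where
$$\Psi_l=(P\xi P^*)\,P(P^*P)^{l-1}\psi_z\qquad(l\ge1).$$
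The operator $P\xi P^*$ on $L^2(\beta)$ has kernel $\dot k'(y,y')/(n(y)n(y'))$, so its norm is at most $\mathsf c$. By (11), $\|\Psi_l\|_*\lesssim M^4$ **uniformly in $l\ge1$**.

Fix $N\geq1$ and take $\tau=M^{-4/N}/(4N)$. An $N$-th finite difference annihilates powers below $N$, so
$$\Big\|\sum_{j=0}^N(-1)^j\binom Nj\Psi(j\tau)\Big\|_*\lesssim2^NM^4\sum_{l\ge N}(N\tau)^l\lesssim1.$$
The term $j=0$ is $\Psi_0$. Applying (17) to the other terms gives
$$\Xi\lesssim_N1+M^{2/N}(L^3+L^{1/2}\Xi)^{1/2}.$$
Thus $\Xi\lesssim_NM^{4/N}L^{3/2}$, which proves (10). This completes Proposition 4, and with it Theorem 1 for all graphs. ∎

## 6. Stars

Let $r\ge3$, and write $F_j=F_{e_j}$. For $j\ge1$, the symbols $f_k^j,d_k^j,t_k^j$ refer to the martingale of $F_j$ in direction $j$. Put
$$\Pi(F_1,\dots,F_r)=\sum_{k\ge0}d_k^1\prod_{j\ge2}f_k^j,\qquad\Pi_j(F_1,F_j)=\sum_{k\ge0}d_k^1f_k^j.$$
For a star, the kernel (5) with $\{v,v'\}=V_1$ and $\epsilon_k=1$ gives the form $\int F_0\Pi$. The star with $r=2$ is a graph. So the case already proved, together with Fubini's theorem, gives
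$$\|\Pi_j(F_1,F_j)\|_q\lesssim_q\|F_1\|_{2q}\|F_j\|_{2q},\qquad1<q<\infty.\tag{18}$$

Call a family of functions on $Q_0$ *moderate* if its $L^q$ norms are uniformly bounded for each $q<\infty$. Sums and products of moderate functions are moderate.

**Lemma 6.** If $S_1F_1,\dots,S_rF_r$ are moderate, then so is $\Pi(F_1,\dots,F_r)$.

*Proof.* Let $J,J'$ range over dyadic intervals in $[0,\infty)$ of length at most $1$. By (4) and the inequalities of Burkholder and Chebyshev,
$$\|F_j^J\|_{2q}\lesssim_q|J|^{1/2}(1+\inf J)^{-1}.$$
For $q>10$ we have $\sum_J|J|^{q/10}(1+\inf J)^{-q}<\infty$. Bounding suprema by $\ell^q$ sums and using (18), we see that
$$Z=\sup_{j,J}\frac{|F_j^J|}{|J|^{2/5}}+\sup_{j\ge2,\,J,J'}\frac{|\Pi_j(F_1^J,F_j^{J'})|}{(|J||J'|)^{2/5}}$$
is moderate.

Fix $x\in Q_0$. Put
$$w(s,t)=\sum_j\sum_{s\le k<t}(d_k^j)^2,\qquad W=w(-1,\infty),\qquad A_{st}^j=\sum_{s\le k<t}d_k^1(f_k^j-f_s^j).$$
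Up to a null set, every interval $I\subset[0,W]$ is a disjoint union of intervals $J$ as above with $\sum|J|^{2/5}\lesssim(1+W)|I|^{2/5}$. For $I=[t_s^j(x),t_t^j(x)]$, the martingale differences of $F_j^I$ at the point $x$ are $d_k^j1_{s\le k<t}$. By additivity,
$$|f_t^j|\le Y,\qquad|f_t^j-f_s^j|\le Yw(s,t)^{2/5},\qquad|A_{st}^j|\le Yw(s,t)^{4/5},$$
where $Y=C(1+Z)(1+W)^3$ is moderate.

Write $u_s=\prod_{j\ge2}f_s^j$ and $u_s^j=\prod_{l\ge2,\,l\ne j}f_s^l$. Define
$$X_{st}=(f_t^1-f_s^1)u_s+\sum_{j\ge2}A_{st}^ju_s^j.$$
Then $\Pi=\sum_kX_{k,k+1}$. For $s<t<t'$ we have $A^j_{st'}=A^j_{st}+A^j_{tt'}+(f^j_t-f^j_s)(f^1_{t'}-f^1_t)$. Hence
$$X_{st}+X_{tt'}-X_{st'}=(f_{t'}^1-f_t^1)\Big(u_t-u_s-\sum_{j\ge2}u_s^j(f_t^j-f_s^j)\Big)+\sum_{j\ge2}A_{tt'}^j(u_t^j-u_s^j).$$
By Taylor's formula this is $O(Y^rw(s,t')^{6/5})$.

Start with the partition $-1,0,\dots,N$, where all differences vanish from $N$ on. When $n$ interior points remain, one of them has neighbours $s,t'$ with $w(s,t')\le2W/n$. Removing such points one at a time gives
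$$|\Pi-X_{-1,N}|\lesssim Y^rW^{6/5}\sum_{n\ge1}n^{-6/5}.$$
Both the right side and $X_{-1,N}$ are moderate. ∎

*Proof of Proposition 3 for stars.* Fix $S$ and integrate out the primed vertices. The $S$-part of $\Lambda_{\mathcal T}$ equals $\int F_0U$, where
$$U=\sum_{k\ge0}b_k\prod_{v_j'\in S}d_k^j\prod_{v_j'\notin S}f_k^j,\qquad b_k=\sum_{\substack{Q\in\mathcal T\\\operatorname{side}Q=2^{-k}}}\lambda_Q^S1_Q\prod_{j:\,|S\cap V_j|=1}h_{I_j}(x_j).$$
By (3), $|b_k|\lesssim1$. If $S$ lies in an edge, then $(\sum b_k^2)^{1/2}$ is moderate by John–Nirenberg. Since $S_jF_j\le1$, each $\sup_k|f_k^j|$ is moderate.

We check that $U$ is moderate. Lemma 6 may be used with any direction in the role of the first.

1. If $S$ contains at least two primed vertices, apply Cauchy–Schwarz to two of the difference sequences.
2. If $v_i'$ is its only primed vertex and $v_i\notin S$, then $S\subset e_i$. Apply Cauchy–Schwarz to $b_k$ and $d_k^i$.
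3. If $v_i'$ is its only primed vertex and $v_i\in S$, then $b_kd_k^i$ is a martingale difference sequence in $x_i$ with bounded square function. Apply Lemma 6.
4. If $S\subset e_0$, choose $v_i\in S$. Then $b_kf_k^i$ is a martingale difference sequence in $x_i$ with moderate square function. Apply Lemma 6.

On a leaf $Q$ of side $2^{-n}$, only $k<n$ contribute. So $U$ vanishes on $Q$ outside $\bigcap_{j\ge1}\{t_n^j>0\}$. Within $Q$, the $j$-th set is independent of $x_j$ and lies in $\Omega_j$, so its relative measure is at most $2^r\delta_j$. Finner's inequality on each leaf now gives
$$|\{F_0U\ne0\}|\lesssim\delta:=\min\Big(\delta_0,\dots,\delta_r,\ \prod_{j\ge1}\delta_j^{1/(r-1)}\Big).$$
Since $U$ is moderate, $|\int F_0U|\lesssim_\varepsilon\delta^{1-\varepsilon}$.

For $\theta\in\mathcal F$, put $a=\min_{j\ge1}\theta_j$. The constraint at a vertex $v_j$ with $\theta_j=a$ reads
$$\theta_0+\sum_{j\ge1}(\theta_j-a)+(r-1)a\le1.$$
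Hence $\delta\le\prod_{j\ge0}\delta_j^{\theta_j}$. This completes Proposition 3 and Theorem 1. ∎

## 7. Proof of Theorem 2

**The anisotropic dyadic operator.** Theorem 1 for the star, with $p_0=p'$, shows that $\Pi$ maps $\prod_jL^{p_j}$ to $L^p$. The same holds, uniformly over finite intervals of $k$, for
$$\Pi^\alpha=\sum_k(\mathbb E^1_{\alpha_1(k+1)}-\mathbb E^1_{\alpha_1k})F_1\cdot u_k,\qquad u_k=\prod_{j\ge2}\mathbb E^j_{\alpha_jk}F_j.$$
Indeed, dilation and splitting into unit cubes reduce to $k\ge0$ on $[0,1)^r$. Cut the binary digits of each coordinate into blocks of length $2\max_j\alpha_j$. Let $\chi$ keep the first $\alpha_1$ digits of each block of $x_1$, and the last $\alpha_j$ digits of each block of $x_j$ for $j\ge2$. Then $\chi$ preserves measure, and $\Pi^\alpha(F)\circ\chi=\Pi(F\circ\chi)$.

**Transference.** We follow the method of [K2]. In direction $j$, let $\phi_k$ denote the $L^1$-normalized dilate of $\phi$ to scale $2^{-\alpha_jk}$. The square function theorem of Jones, Seeger and Wright [JSW], combined with Littlewood–Paley theory, gives
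$$\Big\|\Big(\sum_k\big|\phi_k*_jF-(\textstyle\int\phi)\,\mathbb E^j_{\alpha_jk}F\big|^2\Big)^{1/2}\Big\|_q\lesssim\|F\|_q,\qquad1<q<\infty.\tag{19}$$
The constant is controlled by finitely many Schwartz seminorms of $\phi$.

Choose a Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Telescope $\prod_j\widehat\varphi(2^{-\alpha_jk}\xi_j)$ in $k$, one coordinate at a time, and expand $m$ in a Fourier series on each piece. This standard cone decomposition writes $T_m$ as a sum, with rapidly decreasing weights, of operators that up to a permutation of coordinates have the form
$$\sum_kc_k\,(\psi_k*_1F_1)\prod_{j\ge2}\phi^j_k*_jF_j.$$
Here $|c_k|\le1$, $\widehat\psi$ is supported in $\{1\le|\xi|\le2^{2\alpha_1}\}$, and the Schwartz seminorms grow polynomially in the Fourier index. It suffices to bound finite sums of this form.

Replace the factors $\phi_k^j*_jF_j$ one at a time by $(\int\phi^j)\mathbb E^j_{\alpha_jk}F_j$. Each error is bounded pointwise by the product of two square functions from (19) and $r-2$ maximal functions. It remains to bound $\sum_kc_k(\psi_k*_1F_1)u_k$.

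Restrict $k$ to one residue class modulo $3$, and put $\widetilde F=\sum_kc_k\psi_k*_1F_1$. By Mikhlin's theorem, $\|\widetilde F\|_{p_1}\lesssim\|F_1\|_{p_1}$. The Fourier supports give
$$c_k\psi_k*_1F_1=(\varphi_{k+2}-\varphi_{k-1})*_1\widetilde F.$$
Write $\varphi_l*_1\widetilde F=g_l+D_l$ with $g_l=\mathbb E^1_{\alpha_1l}\widetilde F$. Split $g_{k+2}-g_{k-1}$ into three consecutive differences, and sum the $D$-terms by parts. Our sum then differs from $\Pi^\alpha(\widetilde F,F_2,\dots,F_r)$ by at most a constant times
$$\Big(\sum_l\big(|g_{l+1}-g_l|^2+|D_l|^2\big)\Big)^{1/2}\Big(\sup_l|u_l|^2+\sum_l|u_{l+1}-u_l|^2\Big)^{1/2}.$$
The first factor is controlled in $L^{p_1}$ by Burkholder's inequality and (19). By the product rule, the second is bounded by a finite sum of products of martingale square and maximal functions of $F_2,\dots,F_r$. Hölder's inequality completes the proof. ∎
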